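\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{define}[theorem]{Definition}
\newtheorem{expl}[theorem]{Example}
\newcommand{\cX}{\mathcal X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cP}{\mathcal P}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dv}{\operatorname{div}}

\title{Proper local scoring rules on continuous sample spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawid, Lauritzen and Parry asked for a characterization of the proper scoring rules that depend on a quoted distribution only through its conditional distributions on arbitrarily small neighborhoods of the outcome. We study this problem without assuming the rule to be differentiable. On a general locally compact space, every continuous proper local rule is a nonnegative multiple of the log score plus a rule that ignores the normalizing constant, and the proper rules of the latter kind are the gradients of concave local entropies. On a manifold of any dimension we find explicitly all proper local rules for $C^2$ or $C^3$ densities: they combine the log score with a Bregman form of score matching. We then determine exactly when the standard construction from a concave homogeneous function of the density and its derivatives yields all normalization-free proper local rules for $C^k$ densities. It does so if and only if $k\le3$, or $k\le5$ and the sample space is an interval.
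\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\cX$ be a sample space with a reference measure $\mu$, and let $\cP$ be a class of positive probability densities on $\cX$. A \emph{scoring rule} charges the loss $S(x,q)$ to a forecaster who announces $q\in\cP$ and then observes $x$. The rule is \emph{proper} if no announcement has smaller expected loss than the true density. It is \emph{local} if the loss is determined by the values of $q$ in an arbitrarily small neighborhood of $x$.

The two standard examples are the log score $-\log q(x)$ and, on $\R^n$, the score
\[
\Delta\log q(x)+\tfrac12|\nabla\log q(x)|^2
\]
of Hyv\"arinen (2005). Minimizing the first over a model is maximum likelihood, and minimizing the second is score matching. The second is unchanged when $q$ is multiplied by a constant, so it can be used for models whose normalizing constants are intractable. One would like to know which other rules have these properties.

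Dawid, Lauritzen and Parry (2012) analyzed local rules on finite spaces. For a general topological sample space they proposed the condition
\begin{equation}\label{eq:genlocal}
S(x,P)=S\{x,P(\cdot\mid N_x)\}\quad\text{for every $x$ and every open neighborhood $N_x$ of $x$},
\end{equation}
and they ended by asking for a complete characterization of the proper rules that satisfy it.

On an interval, Parry, Dawid and Lauritzen (2012) considered infinitely differentiable functions of finitely many derivatives of $q$. They showed that the rules for which honest reporting is a stationary point are, apart from the log score, the Euler--Lagrange expressions of $1$-homogeneous functions $\phi$, and that concavity of $\phi$ is sufficient for propriety. Ehm and Gneiting (2012) characterized the smooth proper rules of order two on the line by the concavity of an integral functional. They asked what this implies for the integrand, and in particular whether the log score must enter with a nonnegative coefficient. The construction from a concave function has been carried to higher dimensions by Ehm (2011), Parry (2016) and Nagai and Yano (2026). Weighted score matching is a special case [Barp et al.\ (2019), Shetty, Mahajan and Seelamantula (2026)]; see Waghmare and Ziegel (2025) for a review. In these works concavity of the generating function is a sufficient condition. We know of no earlier result that decides when it is necessary.

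We prove three main results. The only regularity assumed of the rule is continuity.
\begin{enumerate}
\item On a general space, every proper local rule is $-\lambda\log q(x)$, with $\lambda\ge0$, plus a rule satisfying (\ref{eq:genlocal}). The proper rules satisfying (\ref{eq:genlocal}) are the gradients of concave local entropies (Theorem~\ref{thm:general} and Corollary~\ref{cor:additive}).
\item On a manifold of any dimension, the proper local rules for $C^2$ or $C^3$ densities are exactly those with divergence
\[
\lambda\int p\log\frac pq+\int p\,B_K(x;\nabla\log p,\nabla\log q),
\]
where $\lambda\ge0$ and $B_K$ is the Bregman divergence of a convex function $K(x,\cdot)$ in an explicit class (Theorem~\ref{thm:two}).
\item On a connected manifold, concave generating functions account for all proper rules for $C^k$ densities satisfying (\ref{eq:genlocal}) if and only if $k\le3$, or $k\le5$ and the manifold is an interval (Theorem~\ref{thm:main}). In every other case there is a smooth proper rule that no concave function, of any order, can generate.
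\end{enumerate}

The paper is arranged as follows. Section~\ref{sec:local} gives the definitions, and Section~\ref{sec:hom} treats general spaces. Section~\ref{sec:two} finds the form of the leading part of a proper rule on a manifold and classifies the rules of order two. Section~\ref{sec:ex} constructs proper rules that have no concave generator. Section~\ref{sec:char} settles the remaining case, order four on an interval, and completes the classification.

\section{Local scoring rules}\label{sec:local}

\subsection{Sample spaces}

Let $\cX$ be a locally compact separable metrizable space, and $\mu$ a nonatomic Radon measure with full support. Integrals are with respect to $\mu$ unless marked otherwise. Fix an algebra $\cF$ of continuous real functions that contains the constants and has \emph{cut-offs}: if $C$ is compact and $U\supseteq C$ is open, some $\chi\in\cF$ with $0\le\chi\le1$ has compact support in $U$ and equals $1$ near $C$. The $C^k$ functions on a manifold, $0\le k\le\infty$, are an example.

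Write $\cF_c$ for the members of $\cF$ with compact support, $\cA$ for the strictly positive members, and $\cP=\{p\in\cA:\int p=1\}$. We assume that $\cP$ has a member $p_0$. We write $\alpha\approx\beta$ when $\alpha,\beta\in\cA$ and $\beta-\alpha\in\cF_c$.

If $\alpha\in\cA$, $C\ne\cX$ is compact and $\int_C\alpha<1$, then some $p\in\cP$ equals $\alpha$ near $C$. Indeed, we can take
\begin{equation}\label{eq:glue}
p=\chi\alpha+c(1-\chi)p_0,
\end{equation}
with a cut-off $\chi$ supported sufficiently close to $C$ and a suitable $c>0$.

\subsection{Locality and propriety}

A rule $S:\cX\times\cP\to\R$ is \emph{local} if $S(x,p)=S(x,q)$ whenever $p=q$ near $x$. By (\ref{eq:glue}), a local rule has a unique extension to $\cX\times\cA$ with the same property. We always use this extension, and we put $S_\alpha=S(\cdot,\alpha)$.

A local rule is \emph{homogeneous} if $S_{c\alpha}=S_\alpha$ for all $c>0$. Condition (\ref{eq:genlocal}) says that $S(x,p)=S(x,q)$ whenever $p$ and $q$ are proportional near $x$. It therefore holds exactly when $S$ is local and homogeneous.

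All our local rules are assumed to be \emph{continuous}, in the following sense: for $\alpha\in\cA$ and $h_1,\dots,h_r\in\cF_c$, the map $(x,\theta)\mapsto S(x,\alpha+\sum\theta_ih_i)$ is continuous where defined. For $\alpha\approx\beta$, the \emph{divergence}, the \emph{entropy difference} and the \emph{line integral} of $S$ are
\[
d(\alpha,\beta)=\int\alpha(S_\beta-S_\alpha),\qquad
H(\beta;\alpha)=\int(\beta S_\beta-\alpha S_\alpha),
\]
\[
\Gamma(\beta;\alpha)=\int_0^1\!\!\int(\beta-\alpha)S_{\alpha+\tau(\beta-\alpha)}\,d\mu\,d\tau .
\]
Each integrand is continuous and is supported in $\supp(\beta-\alpha)$. Each quantity depends on $\alpha$ and $\beta$ only near that set, and is additive over perturbations with disjoint supports. We have $H(\gamma;\alpha)=H(\gamma;\beta)+H(\beta;\alpha)$ and
\begin{equation}\label{eq:sandwich}
H(\beta;\alpha)=\int(\beta-\alpha)S_\alpha-d(\beta,\alpha)=\int(\beta-\alpha)S_\beta+d(\alpha,\beta).
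\end{equation}
We call $H$ \emph{concave} if each function $\tau\mapsto H(\alpha+\tau h;\alpha)$, $h\in\cF_c$, is concave. We say that $S$ is the \emph{gradient of its entropy} if each of these functions has derivative $\int hS_{\alpha+\tau h}$, or equivalently if $H=\Gamma$.

\begin{define}
A local rule is \emph{proper} if $d(p,q)\ge0$ for all $p\approx q$ in $\cP$.
\end{define}

For compact $\cX$ this is the usual definition. For noncompact $\cX$ it is the part of propriety that does not involve boundary terms. It follows from propriety, with finite expected scores, relative to any nonempty subclass of $\cP$ defined by conditions on the tails, since $p$ and $q$ can be given any such tails without changing $d(p,q)$. Our necessary conditions thus apply to every such class.

\subsection{Manifolds and concave generators}\label{sec:gen}

In this subsection, and from Section~\ref{sec:two} onward, $\cX$ is a connected smooth $n$-dimensional manifold without boundary, $\mu$ has a smooth positive density, and $\cF=C^k$ with $k$ finite. A \emph{$C^k$ rule} is a local rule that is continuous on $\cX\times\cA$ when $\cA$ carries the topology of $C^k$ convergence on compact sets. We use only charts in which $\mu$ is Lebesgue measure. These are obtained from arbitrary charts by changing one coordinate.

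A $C^k$ rule depends only on the $k$-jet $j^k\alpha(x)$, that is, on the derivatives of $\alpha$ at $x$ of orders $0$ to $k$. To see this, suppose that $\alpha$ and $\beta$ have the same $k$-jet at $0$, and let $\chi$ be a smooth cut-off equal to $1$ near $0$. Then $\alpha+\chi(\cdot/\varepsilon)(\beta-\alpha)$ equals $\beta$ near $0$, and by Taylor's theorem it tends to $\alpha$ in $C^k$ as $\varepsilon\to0$.

In a chart, a homogeneous $C^k$ rule therefore has a continuous \emph{score function} $s$:
\[
S(x,\alpha)=s(x,L),\qquad L=(\ell_\gamma)_{1\le|\gamma|\le k},\qquad \ell=\log\alpha,\quad \ell_\gamma=\partial^\gamma\ell(x).
\]
The \emph{order} of such a function is the largest $|\gamma|$ for which it depends on $\ell_\gamma$. Convergence of rules means locally uniform convergence of score functions.

\begin{define}
A \emph{concave generator} of order $r$ for a homogeneous $C^k$ rule consists of a Radon measure $\nu$ on $\cX$ and a Borel function $\phi(x,j^r\alpha)$ with the following properties. The function $\phi$ is concave and $1$-homogeneous in the jet, it is locally $\nu$-integrable along each smooth $\alpha\in\cA$, and
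\begin{equation}\label{eq:gen}
\int\{\phi(x,j^r\beta)-\phi(x,j^r\alpha)\}\,d\nu=\Gamma(\beta;\alpha)\qquad\text{for all smooth }\alpha\approx\beta .
\end{equation}
\end{define}

If $\nu=\mu$ and $\phi$ is smooth, then (\ref{eq:gen}) says that $S$ is the Euler--Lagrange expression of $\phi$. This is the construction of Parry, Dawid and Lauritzen (2012), and their sufficient condition extends as follows.

\begin{lemma}\label{lem:suff}
A homogeneous $C^k$ rule with a concave generator is proper.
\end{lemma}

\begin{proof}
Let $\Phi(\beta;\alpha)$ be the left side of (\ref{eq:gen}). Take a smooth cut-off $\chi$ equal to $1$ near $\supp(\beta-\alpha)$, and put $\rho_c=1+(c-1)\chi$. Then
\[
c\,\Phi(\beta;\alpha)=\Phi(\rho_c\beta;\rho_c\alpha)=\Phi(\beta;\alpha)+\Gamma(\rho_c\beta;\beta)-\Gamma(\rho_c\alpha;\alpha).
\]
Differentiating at $c=1$ gives $\Phi=H$. So on smooth functions $H$ is concave with gradient $S$, and $d\ge0$ by (\ref{eq:sandwich}). This inequality extends to $C^k$ functions by approximation.
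\end{proof}

\section{Homogeneous proper scoring rules}\label{sec:hom}

In this section $\cX$ is a general space. The first lemma plays the part of Lemma~5.1 of Dawid, Lauritzen and Parry (2012), which shows that a Lagrange multiplier is constant by moving mass between separated sets. We use the same idea, with Cauchy's functional equation in place of differentiation. For the log score on a finite space, differentiability was removed by Acz\'el and Pfanzagl (1966).

\begin{lemma}\label{lem:lambda}
If $S$ is local and proper, there is $\lambda\in\R$ such that $S^0(x,\alpha)=S(x,\alpha)+\lambda\log\alpha(x)$ is the gradient of its entropy $H^0$.
\end{lemma}

\begin{proof}
Put $N=H-\Gamma$. Let $p\approx q$ in $\cP$, and apply (\ref{eq:sandwich}) to consecutive points of a subdivision of the segment from $p$ to $q$. By propriety, $H(q;p)$ lies between two Riemann sums for $\Gamma(q;p)$. Hence $N(q;p)=0$.

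Call a pair $(\alpha,h)$ \emph{small} if $\alpha\approx\alpha+h$ and if $\int_Cp_0$, $\int_C\alpha$ and $|\int h|$ are all less than $1/4$, where $C=\supp h$. Call $\int h$ the \emph{mass} of the pair. Suppose that two small pairs $(\alpha,h)$ and $(\alpha',h')$ have disjoint supports and opposite masses. By (\ref{eq:glue}), some $p\in\cP$ equals $\alpha$ near $\supp h$ and $\alpha'$ near $\supp h'$. Then $p+h+h'\in\cP$, and so
\begin{equation}\label{eq:opp}
N(\alpha+h;\alpha)+N(\alpha'+h';\alpha')=N(p+h+h';p)=0 .
\end{equation}

Given $|m|<1/4$, every nonempty open set supports a small pair of mass $-m$. Indeed, take a nonzero cut-off $\chi$ with sufficiently small support, and put $h'=-m\chi/\int\chi$ and $\alpha'=\varepsilon+\max(m,0)\chi/\int\chi$ with $\varepsilon$ small. The supports of two small pairs of mass $m$ cannot cover $\cX$. We can therefore compare both, through (\ref{eq:opp}), with a single pair of mass $-m$. It follows that $N(\alpha+h;\alpha)=f(m)$ for all small pairs of mass $m$, for some function $f$.

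Now take $\alpha=p_0$, and let $h$ range over combinations of two fixed cut-offs with small disjoint supports. This shows that $f$ is continuous and additive near $0$. Hence $f(m)=-\lambda m$ near $0$, for some $\lambda$.

For the rule $\log\alpha(x)$, direct integration gives $H-\Gamma=\int(\beta-\alpha)$. So $H^0-\Gamma^0$ vanishes on small pairs whose mass is near $0$. Consequently
\begin{equation}\label{eq:grad}
\frac{d}{d\tau}H^0(\alpha+\tau h;\alpha)\Big|_{\tau=0}=\int hS^0_\alpha
\end{equation}
whenever $p_0$ and $\alpha$ both have integral less than $1/4$ over $\supp h$.

Using cut-offs, write a general $h\in\cF_c$ as a finite sum of functions $h_i$ with this property. The property persists when $\alpha$ is replaced by $\alpha+\sum\theta_ih_i$ with $\theta$ near $0$. Thus $\theta\mapsto H^0(\alpha+\sum\theta_ih_i;\alpha)$ has continuous partial derivatives near $0$, and (\ref{eq:grad}) holds for $h$.
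\end{proof}

\begin{lemma}\label{lem:hom}
A local rule that is the gradient of its entropy is homogeneous.
\end{lemma}

\begin{proof}
Let $\beta=\alpha+\tau h\in\cA$. Take a cut-off $\chi$ equal to $1$ near $\supp h$, and put $\rho_c=1+(c-1)\chi$ for $c>0$. By locality,
\[
F(c):=H(\rho_c\beta;\rho_c\alpha)=c\int(\beta S_{c\beta}-\alpha S_{c\alpha}).
\]
Also $F(c)=F(1)+H(\rho_c\beta;\beta)-H(\rho_c\alpha;\alpha)$, so
\[
F'(c)=\int\chi(\beta S_{\rho_c\beta}-\alpha S_{\rho_c\alpha})=F(c)/c .
\]
Hence $F(c)=cF(1)$. Differentiating this identity in $\tau$ at $0$ gives $\int hS_{c\alpha}=\int hS_\alpha$. Since $h\in\cF_c$ is arbitrary and $\mu$ has full support, $S_{c\alpha}=S_\alpha$.
\end{proof}

Write $d^0$ for the divergence of $S^0$, and put $\KL(\alpha,\beta)=\int\{\alpha\log(\alpha/\beta)-\alpha+\beta\}$.

\begin{lemma}\label{lem:cone}
In Lemma~\ref{lem:lambda} we have $\lambda\ge0$, and
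\begin{equation}\label{eq:D}
D(\alpha,\beta):=d^0(\alpha,\beta)+\lambda\,\KL(\alpha,\beta)\ge0\qquad\text{for all }\alpha\approx\beta .
\end{equation}
\end{lemma}

\begin{proof}
On $\cP$ we have $D=d\ge0$. By Lemma~\ref{lem:hom}, $D(c\alpha,c\beta)=cD(\alpha,\beta)$. By (\ref{eq:sandwich}) and (\ref{eq:grad}), $D(\alpha,\alpha+\tau h)=o(\tau)$ as $\tau\to0$.

Suppose first that $C=\supp(\beta-\alpha)\ne\cX$. Take $h\in\cF_c$ with $\int h=\int(\beta-\alpha)$ and with support $C'$ disjoint from $C$, such that $C\cup C'\ne\cX$ and $\int_{C'}p_0<1/2$. For small $\varepsilon>0$, some $p\in\cP$ equals $\varepsilon\alpha$ near $C$ and $p_0$ near $C'$. Then $q=p+\varepsilon(\beta-\alpha-h)$ belongs to $\cP$, and
\[
0\le D(p,q)=\varepsilon D(\alpha,\beta)+D(p_0,p_0-\varepsilon h)=\varepsilon D(\alpha,\beta)+o(\varepsilon).
\]
This proves (\ref{eq:D}) when $C\ne\cX$.

Next take a cut-off $\chi$, with $\supp\chi\ne\cX$, that equals $1$ on a nonempty open set $V$. Take a nonzero cut-off $\chi'$ supported in $V$, and put $\alpha=\varepsilon+\chi'$ and $\beta=(1+\chi)\alpha$. By homogeneity, the integrand of $d^0(\alpha,\beta)$ vanishes on $V$ and equals $\varepsilon(S^0_{1+\chi}-S^0_1)$ elsewhere. As $\varepsilon\to0$ we get $D(\alpha,\beta)\to\lambda(1-\log2)\int\chi'$. Hence $\lambda\ge0$.

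Finally, if $C=\cX$ then $\cX$ is compact. By scaling we may assume that $\alpha\in\cP$ and $\beta=cq$ with $q\in\cP$. Then $D(\alpha,\beta)=D(\alpha,q)+\lambda(c-1-\log c)\ge0$.
\end{proof}

\begin{theorem}\label{thm:general}
A continuous local rule $S$ is proper if and only if its entropy $H$ is concave and
\[
S(x,\alpha)=-\lambda\log\alpha(x)+S^0(x,\alpha),
\]
where $\lambda\ge0$ and $S^0$ is homogeneous and is the gradient of its own entropy. In particular, $S$ is proper and satisfies \textup{(\ref{eq:genlocal})} if and only if $H$ is concave with gradient $S$.
\end{theorem}

\begin{proof}
Whenever $S$ has the displayed form, $H$ has gradient $S-\lambda$, and (\ref{eq:sandwich}) gives
\[
H(\beta;\alpha)=\int(\beta-\alpha)(S_\alpha-\lambda)-D(\beta,\alpha).
\]
So $H$ is concave exactly when (\ref{eq:D}) holds. Since $D=d$ on $\cP$, the first assertion follows from Lemmas~\ref{lem:lambda}--\ref{lem:cone}. For the second, note that $S$ is homogeneous exactly when $\lambda=0$, and use Lemma~\ref{lem:hom}.
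\end{proof}

On a compact space the result can be stated in terms of the entropy alone. The additivity condition below takes the place of the clique expansion found by Dawid, Lauritzen and Parry (2012) for finite spaces.

\begin{cor}\label{cor:additive}
Let $\cX$ be compact. The continuous proper rules satisfying \textup{(\ref{eq:genlocal})} are exactly the continuous gradients of those concave $1$-homogeneous functionals $H:\cA\to\R$ that satisfy
\[
H(\alpha+h+h')+H(\alpha)=H(\alpha+h)+H(\alpha+h')
\]
whenever $h$ and $h'$ have disjoint supports and the arguments lie in $\cA$.
\end{cor}

\begin{proof}
Given such a rule, take $H(\alpha)=\int\alpha S_\alpha$ and apply Theorem~\ref{thm:general}. Conversely, let $S$ be the gradient of such an $H$. Then $S$ is $0$-homogeneous, $H(\alpha)=\int\alpha S_\alpha$ by Euler's relation, and $S$ is proper by concavity, as in Hendrickson and Buehler (1971). If $\alpha=\beta$ near $x$, additivity with $h'=\beta-\alpha$ gives $\int hS_\alpha=\int hS_\beta$ for all $h$ supported near $x$. So $S$ is local.
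\end{proof}

\section{Scoring rules of order two}\label{sec:two}

We now return to the setting of Section~\ref{sec:gen}. Let $S$ be a proper $C^k$ rule, and let $s$ be the score function of its homogeneous part $S^0$ in a chart $U$.

\subsection{Smoothing}

Multiplying every density by a fixed positive function is a linear operation, so it respects concavity. On the derivatives of the log density it acts by translation. We can therefore smooth a rule in all its arguments without losing these properties.

\begin{lemma}\label{lem:smooth}
On each open $U'$ with compact closure in $U$, the function $s$ is a limit of smooth score functions of no higher order. Each of these is the gradient of its entropy and satisfies \textup{(\ref{eq:D})} on $U'$, with $2\lambda$ in place of $\lambda$. If $U=\R^n$ and $\lambda=0$, we may take $U'=\R^n$.
\end{lemma}

\begin{proof}
Let $y\in\R^n$ be small, and let $\pi$ be a polynomial of degree at most $k$ with small coefficients and no constant term. Put $L_\pi(x)=(\partial^\gamma\pi(x))_{1\le|\gamma|\le k}$ and
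\[
s^{y,\pi}(x,L)=e^{\pi(x)}s(x+y,L+L_\pi(x)).
\]
Define $\tilde\alpha(x+y)=e^{\pi(x)}\alpha(x)$. The values of $H$, $\Gamma$ and $d$ for $s^{y,\pi}$ at $(\alpha,\beta)$ are those for $s$ at $(\tilde\alpha,\tilde\beta)$. Moreover $\KL(\tilde\alpha,\tilde\beta)\le2\KL(\alpha,\beta)$ once $e^\pi\le2$ on $U'$, a restriction that is not needed if $\lambda=0$. So $s^{y,\pi}$ has the two stated properties, and so does its average over $(y,\pi)$ with respect to a smooth probability density supported near $0$.

For each $x$, the linear map $\pi\mapsto L_\pi(x)$ is triangular with unit diagonal, and it depends smoothly on $x$. The substitution $(x',L')=(x+y,L+L_\pi(x))$ thus expresses the average as an integral of $s(x',L')$ against a smooth kernel. The average is therefore smooth, and it converges to $s$ as the support shrinks.
\end{proof}

\subsection{The leading part of a proper rule}

The next lemma holds in every dimension and for every order. For smooth rules on an interval, the absence of odd orders is due to Parry, Dawid and Lauritzen (2012). The symmetry relations that we use are the Helmholtz conditions of the calculus of variations [see Anderson and Duchamp (1980)].

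\begin{lemma}\label{lem:leading}
The order of $s$ is an even number $2t$. If $t\ge1$, then
\[
s=\sum_{|\gamma|=2t}W_\gamma\ell_\gamma+b,
\]
where $b$ has order less than $2t$, each $W_\gamma$ has order at most $t$, and $(-1)^{t+1}\sum W_\gamma\omega^\gamma\ge0$ for all $\omega\in\R^n$.
\end{lemma}

\begin{proof}
Let $m\ge1$ be the order of $s$. By Lemma~\ref{lem:smooth} it suffices to consider a smooth score function of order at most $m$, and to show that its order is less than $m$ if $m$ is odd, and that it has the stated form if $m=2t$. Both conclusions pass to limits.

Regard $s$ as a function of the derivatives $\alpha_\gamma=\partial^\gamma\alpha$, and put
\[
\sigma(\omega)=\sum_{|\gamma|=m}\omega^\gamma\frac{\partial s}{\partial\alpha_\gamma}=\frac1\alpha\sum_{|\gamma|=m}\omega^\gamma\frac{\partial s}{\partial\ell_\gamma}.
\]
At a smooth $\alpha$, the $j$th derivative of the entropy is the symmetric form
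\[
T_j(h_1,\dots,h_j)=\int h_1\,s^{(j-1)}[h_2,\dots,h_j],
\]
where $s^{(j-1)}$ is the $(j-1)$th derivative of $s$ with respect to the jet of $\alpha$. Extend $T_j$ to complex arguments by multilinearity. Let $e_\omega=\chi e^{i\omega\cdot x}$, with $\chi$ real, smooth and compactly supported.

The function $T_2(e_{-\omega},e_\omega)$ is a polynomial in $\omega$, with part of degree $m$ equal to $i^m\int\chi^2\sigma(\omega)$. By symmetry the polynomial is even. Since $\chi$ and $\alpha$ are arbitrary, $\sigma=0$ if $m$ is odd.

Let $m=2t$. Expanding the inequality of Lemma~\ref{lem:smooth} to second order gives $T_2(h,h)\le2\lambda\int h^2/\alpha$ for real $h$. Applying this to the real and imaginary parts of $e_\omega$ shows that $T_2(e_{-\omega},e_\omega)$ is bounded above. Hence $(-1)^t\sigma\le0$.

Suppose that $\sigma$ has order $r>t$. The function $T_4(e_{-\omega},e_\omega,e_{-\theta},e_\theta)$ is a polynomial in $(\omega,\theta)$ of degree at most $m$ in $\omega$. By symmetry it also has degree at most $m$ in $\theta$. Its part of degree $m$ in $\omega$ is $i^m\int\chi^2\,\sigma(\omega)''[e_{-\theta},e_\theta]$. The part of this of degree $2r$ in $\theta$ is
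\[
i^m\int\chi^4\,\partial_\theta^2\sigma(\omega),\qquad\text{where }\ \partial_\theta=\sum_{|\gamma|=r}\theta^\gamma\frac{\partial}{\partial\alpha_\gamma}.
\]
As $2r>m$, we obtain $\partial_\theta^2\sigma(\omega)=0$. So $\sigma(\omega)$ is affine on every line in the direction $(\theta^\gamma)_{|\gamma|=r}$. It never changes sign, so it is constant on these lines. These directions span the space of derivatives of order $r$, which contradicts the choice of $r$. Thus $\sigma$ has order at most $t$, and the lemma follows.
\end{proof}

\subsection{Classification}

Let $\cK$ be the class of functions $K(x,\xi)$ on the cotangent bundle of $\cX$ with the following properties:
\begin{itemize}
\item $K(x,\cdot)$ is convex, $K(x,0)=0$ and $\nabla_\xi K(x,0)=0$;
\item in each chart, $K$, $\nabla_\xi K$ and $\nabla^2_\xi K$ exist and are continuous;
\item in each chart, the distribution $\dv_x\nabla_\xi K=\sum_i\partial^2K/\partial x_i\partial\xi_i$ is a continuous function.
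\end{itemize}
For $K\in\cK$ and $\ell=\log\alpha\in C^2$, put $V_\alpha(x)=\nabla_\xi K(x,\nabla\ell(x))$. Mollifying $K$ in $x$ shows that the distributional divergence of $V_\alpha$ is the continuous function
\[
\dv V_\alpha=(\dv_x\nabla_\xi K)(x,\nabla\ell)+\operatorname{tr}\{\nabla^2_\xi K(x,\nabla\ell)\,\nabla^2\ell\}.
\]
Hence
\begin{equation}\label{eq:SK}
S_K(x,\alpha)=\dv V_\alpha+V_\alpha\cdot\nabla\ell-K(x,\nabla\ell)
\end{equation}
is a homogeneous $C^2$ rule. On $\R^n$, the choice $K=|\xi|^2/2$ gives the Hyv\"arinen score. Write $B_K(x;\xi,\xi')=K(x,\xi)-K(x,\xi')-\nabla_\xi K(x,\xi')\cdot(\xi-\xi')$.

\begin{theorem}\label{thm:two}
Let $k=2$ or $3$. A $C^k$ rule is proper if and only if
\begin{equation}\label{eq:two}
S(x,\alpha)=a(x)-\lambda\log\alpha(x)+S_K(x,\alpha),
\end{equation}
with $a$ continuous, $\lambda\ge0$ and $K\in\cK$. The triple $(a,\lambda,K)$ is unique, and for $p\approx q$ in $\cP$,
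\begin{equation}\label{eq:div}
d(p,q)=\lambda\,\KL(p,q)+\int p\,B_K(x;\nabla\log p,\nabla\log q).
\end{equation}
For $k=0$ or $1$, the proper $C^k$ rules are those of the form \textup{(\ref{eq:two})} with $K=0$.
\end{theorem}

\begin{proof}
If (\ref{eq:two}) holds, integrating $p\,\dv(V_q-V_p)$ by parts gives (\ref{eq:div}). So $S$ is proper. For uniqueness, note that scaling $\alpha$ determines $\lambda$, that $a=S_1$, and that $\nabla_\xi^2K$ is the coefficient of $\nabla^2\ell$.

Conversely, let $S$ be proper. If $k\le1$, then $S^0$ has order $0$ by Lemma~\ref{lem:leading}, and we are done. If $k=2$ or $3$, the same lemma gives
\[
s=\sum_{i,j}W_{ij}(x,\xi)\ell_{ij}+b(x,\xi),\qquad\xi=\nabla\ell,
\]
with $W$ symmetric and positive semidefinite. The smooth approximations of Lemma~\ref{lem:smooth} have this form too, and we treat them first.

For smooth $s$ we have $T_2(\alpha f,\alpha g)=\int\alpha f\,(\sum W_{ij}g_{ij}+\sum c_jg_j)$, where $c_j=\partial s/\partial\xi_j$. Symmetry in $f$ and $g$ requires $\alpha c_j=\sum_i(d/dx_i)(\alpha W_{ij})$, that is,
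\begin{equation}\label{eq:helm}
\frac{\partial b}{\partial\xi_j}+\sum_{i,l}\frac{\partial W_{il}}{\partial\xi_j}\ell_{il}
=\sum_i\Big(\xi_iW_{ij}+\frac{\partial W_{ij}}{\partial x_i}\Big)+\sum_{i,l}\frac{\partial W_{ij}}{\partial\xi_l}\ell_{il}.
\end{equation}
The symmetric matrix $(\ell_{il})$ is arbitrary, so
\[
2\frac{\partial W_{il}}{\partial\xi_j}=\frac{\partial W_{ij}}{\partial\xi_l}+\frac{\partial W_{lj}}{\partial\xi_i}.
\]
Adding $\partial W_{il}/\partial\xi_j$ to both sides shows that this derivative is symmetric in $i$, $l$ and $j$. Hence $W=\nabla_\xi^2K$, where
\begin{equation}\label{eq:K}
K(x,\xi)=\int_0^1(1-\tau)\,\xi^{\mathrm T}W(x,\tau\xi)\,\xi\,d\tau .
\end{equation}
The remaining terms of (\ref{eq:helm}) say that $b$ has the same $\xi$-gradient as $\dv_x\nabla_\xi K+\xi\cdot\nabla_\xi K-K$, which vanishes at $\xi=0$. Therefore
\begin{equation}\label{eq:b}
b(x,\xi)=b(x,0)+\dv_x\nabla_\xi K+\xi\cdot\nabla_\xi K-K .
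\end{equation}

Now let the smooth score functions converge to $s$. Then $W$ and $b$ converge locally uniformly. By (\ref{eq:K}) and $W=\nabla_\xi^2K$, so do $K$, $\nabla_\xi K$ and $\nabla^2_\xi K$. By (\ref{eq:b}), so does $\dv_x\nabla_\xi K$. The limit $K$ thus has the properties defining $\cK$, and (\ref{eq:two}) holds in the chart. Under a change of chart, the coefficient $W$ of the second derivatives transforms as a tensor. So the functions (\ref{eq:K}) define a single function on the cotangent bundle.
\end{proof}

In particular, the two sufficient conditions of Ehm and Gneiting (2012, Proposition~3.3), on the sign of the logarithmic term and on the concavity of the kernel, are both necessary. The theorem also yields an axiomatic description of score matching. Its additivity requirement is a form of the extensivity introduced by Parry (2016).

\begin{cor}\label{cor:hyv}
Let $S$ be a proper $C^2$ rule on $\R^n$, $n\ge2$, with Lebesgue measure. Suppose that $S$ is invariant under rigid motions, and that on product densities it has the form $\sum_iS^{(i)}(x_i,p_i)$. Then, for constants $a\in\R$ and $\lambda,c\ge0$,
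\[
S(x,p)=a-\lambda\log p(x)+c\{\Delta\log p(x)+\tfrac12|\nabla\log p(x)|^2\}.
\]
\end{cor}

\begin{proof}
By invariance and uniqueness, $a$ is constant and $K(x,\xi)=\kappa(|\xi|)$. By additivity, the coefficient $\partial^2K/\partial\xi_1^2$ of $\ell_{11}$ depends only on $\xi_1$. At $\xi=(0,r,0,\dots,0)$ it equals $\kappa'(r)/r$, which is therefore a constant $c$.
\end{proof}

There is also a consequence for estimation. Let $K$ be smooth, and let $p_\theta$ be a smooth model with $u=\partial_\theta\log p_\theta$. By (\ref{eq:helm}),
\[
\partial_\theta S(x,p_\theta)=-\lambda u+p_\theta^{-1}\dv(p_\theta W\nabla u),\qquad W=\nabla_\xi^2K(x,\nabla\log p_\theta).
\]
So at any given parameter value, the estimating function of every smooth homogeneous proper rule of order two is that of weighted score matching, for some positive semidefinite weight $W(x)$.

\section{Examples}\label{sec:ex}

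We now construct proper rules that have no concave generator. In a chart, put $z_\gamma=\partial^\gamma\alpha/\alpha$ for $1\le|\gamma|\le t$. Let $K(x,z)$ be smooth with compact support in $x$, and put
\[
I(\alpha)=\int\alpha K(x,z).
\]
The gradient of $-I$ is a homogeneous $C^{2t}$ rule with a smooth score function. By Euler's relation its entropy is $-I$, so it is proper exactly when $I$ is convex. Its expected scores are always finite, and it is then proper relative to all of $\cP$, with no condition on the tails.

The derivative of $z_\gamma$ in a direction $h$ is $\dot z_\gamma=(\partial^\gamma h-z_\gamma h)/\alpha$, and
\begin{equation}\label{eq:hess}
I''(\alpha)[h,h]=\int\alpha\,\nabla_z^2K[\dot z,\dot z].
\end{equation}
Differentiating $\partial_iz_\gamma=z_{\gamma+e_i}-z_{e_i}z_\gamma$ in the direction $h$ gives, for $1\le|\gamma|<t$,
\begin{equation}\label{eq:u}
\partial_i(\sqrt\alpha\,\dot z_\gamma)=\sqrt\alpha\,\big(\dot z_{\gamma+e_i}-\tfrac12z_{e_i}\dot z_\gamma-z_\gamma\dot z_{e_i}\big).
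\end{equation}

\subsection{A global obstruction}

\begin{expl}[The circle]\label{ex:circle}
Let $\cX$ be a circle, with coordinate chosen so that $\mu$ is arc length, and let $R$ be its length. Take $t=2$ and
\[
K=2R^2(z_2^2+z_1^4)-z_1^2 .
\]
The function $u=\sqrt\alpha\,\dot z_1=\sqrt\alpha\,(h/\alpha)'$ vanishes somewhere, so $\int u^2\le R^2\int u'^2$. By (\ref{eq:u}),
\[
u'^2=\alpha(\dot z_2-\tfrac32z_1\dot z_1)^2\le2\alpha(\dot z_2^2+6z_1^2\dot z_1^2).
\]
Hence $\frac12I''\ge R^2\int u'^2-\int u^2\ge0$, and we have a proper $C^4$ rule.

Suppose that this rule has a concave generator. Lift the generator and $K$ to the $N$-fold covering circle. The lifted generator and the lifted $-I$ have the same increments under perturbations supported in short arcs. By a partition of unity, they have the same increments under all smooth perturbations. So the lifted $I$ is convex. But at $\alpha=1$ its second derivative is $2\int(2R^2h''^2-h'^2)$, which is negative for $h=\cos(2\pi x/NR)$ when $N$ is large. Thus there is no concave generator.
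\end{expl}

\subsection{A local obstruction}

The main example is supported in a single chart. It rests on a property of symmetric $2\times2$ matrices: two of them can each lie below two others with no matrix in between [compare Kadison (1951)]. The related question of splitting a convex function of finitely many variables into convex terms was studied by Griewank and Toint (1984), and was raised for scoring rules by Dawid, Lauritzen and Parry (2012, Section~5).

\begin{theorem}\label{thm:counter}
Let $t=2$ if $n\ge2$, and $t=3$ if $n=1$. There is a proper homogeneous $C^{2t}$ rule on $\cX$, with a smooth score function supported in a chart, that has no concave generator of any order. Nor is it a limit of rules that have concave generators.
\end{theorem}

\begin{proof}
Let $\Omega$ be an open cube centered at $0$ whose closure lies in a chart. Let $\Omega_1$ and $\Omega_2$ be its halves $\{x_1<0\}$ and $\{x_1>0\}$. Choose smooth functions $\chi_i\ge0$ with compact support in $\Omega_i$ and $\int\chi_i=1$. Choose a smooth $\psi\ge0$, compactly supported in the chart, that equals $1$ on $\Omega$.

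Split $z=(y,w)$, where $y$ contains the components of order less than $t$ and $w$ those of order $t$. Let $w_*=\partial_1^t\alpha/\alpha$. Define a linear map $P=P(x)$ into $\R^2$ by
\[
Py=(z_{e_1},z_{e_2})\quad(n\ge2),\qquad Py=(z_1-xz_2,\ z_2)\quad(n=1).
\]
For $v\in\R^2$ put $B_1(v)=v_1^2-v_2^2$ and $B_2(v)=2v_1v_2$. Finally, let $c=4/5$.

\emph{Step 1: two inequalities.} Put $Z=\sqrt\alpha\,P\dot y$. By (\ref{eq:u}), there is a constant $C_1$ such that
\begin{equation}\label{eq:gradZ}
|\nabla Z|^2\le C_1\alpha(|\dot w|^2+|y|^2|\dot y|^2)\qquad\text{on }\Omega .
\end{equation}
For $n=1$ this uses the cancellation of the two terms $\pm\sqrt\alpha\,\dot z_2$ in the derivative of the first component of $Z$. We claim also that, for some constant $C_2$ and every $Z$,
\begin{equation}\label{eq:poinc}
\sum_{i=1}^2\int\chi_i\{c|Z|^2-|B_i(Z)|\}\ge-C_2\int_\Omega|\nabla Z|^2 .
\end{equation}
Let $\bar Z$ be the mean of $Z$ over $\Omega$. Since $B_1(v)^2+B_2(v)^2=|v|^4$, the left side evaluated at the constant $\bar Z$ is at least $(2c-\sqrt2)|\bar Z|^2$, and $2c>\sqrt2$. Replacing $\bar Z$ by $Z$ changes the left side by at most a constant times $|\bar Z|\,\|Z-\bar Z\|+\|Z-\bar Z\|^2$, where the norm is that of $L^2(\Omega)$. The inequalities of Young and Poincar\'e now give (\ref{eq:poinc}).

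\emph{Step 2: test functions.} Choose smooth functions $u_i$, compactly supported in $\Omega_i$, that equal $x_1^t/t!$ near $\supp\chi_i$. For $\theta\in\R^2$, choose a smooth compactly supported function $h_\theta$, linear in $\theta$, that near $\supp\psi$ equals
\[
\theta_1x_1+\theta_2x_2\quad(n\ge2),\qquad\theta_1x+\theta_2x^2/2\quad(n=1).
\]
At $\alpha=1$ and in the direction $h_\theta$, we have $\dot w=0$ and $P\dot y=\theta$ on $\supp\psi$. Define the quadratic form $E(\theta)=\sum_i\int\chi_i|\dot y|^2$, evaluated at $\alpha=1$ in the same direction. Fix $\varepsilon>0$ with $\varepsilon\,\Delta E<1$, where $\Delta$ is the Laplacian in $\theta$.

\emph{Step 3: a convex functional.} Let $\kappa(y)=\kappa_0(N^{-1}\log|y|)$, where $0\le\kappa_0\le1$ is smooth, equals $1$ on $(-\infty,1]$ and vanishes on $[2,\infty)$. Then $\kappa$ is smooth with compact support, it equals $1$ for $|y|\le e^N$, and $|y||\nabla\kappa|+|y|^2|\nabla^2\kappa|=O(1/N)$. Put
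\[
R_i(x,z)=\sin(\pi w_*/2)\,\kappa(y)\,B_i(Py).
\]
Fix $N$ so large that two conditions hold. First, $e^N$ exceeds the supremum over $\Omega$ of the norm of the $t$-jet of $x_1^t/t!$. Second, for $x\in\Omega$, the terms of $\frac12\nabla_y^2R_i[\dot y,\dot y]$ in which $\kappa$ is differentiated are together bounded by $\varepsilon|\dot y|^2/2$.

All second derivatives of $R_i$ in $z$ are bounded for $x\in\Omega$. By Young's inequality there is therefore a constant $C_3$ such that, for all $x\in\Omega$ and all $z$,
\begin{equation}\label{eq:R}
\tfrac12\nabla_z^2R_i[\dot z,\dot z]\ge-|B_i(P\dot y)|-\varepsilon|\dot y|^2-C_3|\dot w|^2 .
\end{equation}
Put $M=C_1C_2+C_3\sup(\chi_1+\chi_2)$, and for $\eta>0$ define
\[
K(x,z)=M\psi(x)(|w|^2+|y|^4)+\sum_{i=1}^2\chi_i(x)\big\{c|Py|^2+\varepsilon|y|^2+\eta^2R_i(x,z/\eta)\big\}.
\]
The Hessian of $\eta^2R_i(x,z/\eta)$ satisfies (\ref{eq:R}) for every $\eta$. So (\ref{eq:hess}), (\ref{eq:gradZ}) and (\ref{eq:poinc}) give
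\[
\tfrac12I''\ge C_1C_2\int_\Omega\alpha(|\dot w|^2+|y|^2|\dot y|^2)+\sum_i\int\chi_i\{c|Z|^2-|B_i(Z)|\}\ge0 .
\]
The corresponding rule is thus proper for every $\eta$.

\emph{Step 4: an inequality implied by a concave generator.} For $\sigma=(\sigma_1,\sigma_2)\in\{\pm1\}^2$ and small $\eta$, put $\alpha_\sigma=1+\eta(\sigma_1u_1+\sigma_2u_2)$. For $\theta$ near $0$, put $F_\sigma(\theta)=I(\alpha_\sigma+h_\theta)-I(1)$ and
\[
\Lambda(\theta)=\frac14\sum_\sigma\big\{\Delta-\sigma_1(\partial_{\theta_1}^2-\partial_{\theta_2}^2)-2\sigma_2\,\partial_{\theta_1}\partial_{\theta_2}\big\}F_\sigma(\theta).
\]
Suppose that the rule has a concave generator, and split the integral in (\ref{eq:gen}) into its parts over $\Omega_1$ and $\cX\setminus\Omega_1$. All jets of $\alpha_\sigma$ depend only on $\sigma_1$ in the first region, and only on $\sigma_2$ in the second. Hence
\[
F_\sigma=F^1_{\sigma_1}+F^2_{\sigma_2},
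\]
where the four functions $F^i_\pm$ are finite and convex near $0$. Let $\partial_\pm=(\partial_{\theta_1}\pm\partial_{\theta_2})/\sqrt2$. In the sense of distributions,
\[
\Lambda=\partial_{\theta_2}^2F^1_++\partial_{\theta_1}^2F^1_-+\partial_-^2F^2_++\partial_+^2F^2_-\ge0 .
\]
Since $\Lambda$ is continuous, $\Lambda(0)\ge0$. The same conclusion holds if the rule is only a limit of rules with concave generators. In that case the functions $F_\sigma$, which are line integrals of the rules, converge uniformly near $0$, and the distributional inequality is preserved.

\emph{Step 5: the inequality fails.} Let $\eta\to0$, and evaluate (\ref{eq:hess}) at $\alpha_\sigma$ in the direction $h_\theta$. Uniformly on $\supp\psi$ we have $z\to0$, $\dot w\to0$ and $P\dot y\to\theta$. On $\supp\chi_i$, the point $z/\eta$ tends to $\sigma_i$ times the vector of derivatives of $x_1^t/t!$. At this limit, the sine in $R_i$ equals $\sigma_i$, and $\kappa$ equals $1$ nearby. Therefore
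\[
\tfrac12I''(\alpha_\sigma)[h_\theta,h_\theta]\longrightarrow2c|\theta|^2+\sigma_1B_1(\theta)+\sigma_2B_2(\theta)+\varepsilon E(\theta).
\]
It follows that $\Lambda(0)\to8c-8+\varepsilon\,\Delta E<-3/5$. So $\Lambda(0)<0$ for all small $\eta$, and the theorem is proved.
\end{proof}

The quantity $\Lambda(0)$ is linear in the rule. Adding a small multiple of a smooth strictly proper homogeneous rule therefore gives a strictly proper example.

\section{Characterizing the rules with concave generators}\label{sec:char}

It remains to treat rules of order four on an interval. In Theorem~\ref{thm:counter}, the two halves of the cube were linked through two lower-order derivatives of $h/\alpha$. Here only one is available, namely $(h/\alpha)'$. The matrices that caused the obstruction are now numbers, and we can take their infimum. This infimum is a storage function in the sense of Willems (1972), and its use goes back to Legendre's treatment of the second variation.

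\begin{lemma}\label{lem:storage}
Let $S$ be a proper homogeneous rule on $\R$, with Lebesgue measure, whose score function is smooth and of order at most four. Then $S$ is a limit of Euler--Lagrange expressions of functions $-\alpha\,G(x,\alpha'/\alpha,\alpha''/\alpha)$, where $G(x,z)$ is smooth and is convex in $z\in\R^2$.
\end{lemma}

\begin{proof}
\emph{Step 1: reduction of the order.} By Theorem~\ref{thm:general}, $-S$ is the Euler--Lagrange expression of $\alpha K(x,\ell_1,\dots,\ell_r)$, with $K=-s$. Suppose that $r\ge3$. The coefficient of $\ell_{2r}$ in this expression is $(-1)^r\partial^2K/\partial\ell_r^2$, and it must vanish because $2r>4$. So $K=K_0+K_1\ell_r$, with $K_0$ and $K_1$ of order less than $r$. Choose $Y$ of order less than $r$ with $\partial Y/\partial\ell_{r-1}=K_1$. Subtracting $(\alpha Y)'/\alpha$ from $K$ lowers its order and does not change $S$. We may therefore assume that $K=K(x,\xi,\zeta)$, where $\xi=\ell'$ and $\zeta=\ell''$.

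Put $A=K_{\zeta\zeta}$, $B=K_{\xi\zeta}$ and $C=K_{\xi\xi}-2K_\zeta$. We have $z_1=\xi$ and $z_2=\zeta+\xi^2$. As a function of $z$, the second derivative of $K$ in the direction $(v,v'+2\xi v)$ is
\begin{equation}\label{eq:form}
Av'^2+2Bvv'+Cv^2 .
\end{equation}
So $K$ is convex in $z$ exactly when this form is nonnegative for all real numbers $v$ and $v'$. By (\ref{eq:hess}), the second derivative of $\int\alpha K$ in the direction $\alpha g$ is
\[
\mathcal E(\ell,v)=\int e^\ell(Av'^2+2Bvv'+Cv^2)\,dx,\qquad v=g' .
\]

\emph{Step 2: positivity.} By concavity of the entropy, $\mathcal E(\ell,v)\ge0$ whenever $\ell$ and $v$ are smooth, $v$ has compact support and $\int v=0$. The last condition can be dropped. Given $v$, add a function $v_1$ with $\int v_1=-\int v$, supported to the right of $\supp v$. Change $\ell$, away from $\supp v$, so that it equals $-N$ near $\supp v_1$. This changes $\mathcal E$ by $O(e^{-N})$, and we let $N\to\infty$.

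Call $(\ell,v)$ a \emph{path} on a compact interval if $\ell$ is $C^1$ and piecewise $C^2$, and $v$ is continuous and piecewise $C^1$. Define $\mathcal E$ for a path by integrating over its interval. By mollification and bounded convergence, $\mathcal E\ge0$ for every path on which $v$ vanishes at both endpoints.

\emph{Step 3: the storage function.} Let $w(x,\xi)$ be the infimum of $\mathcal E(\ell,v)$ over all paths on intervals $[x_0,x]$, $x_0<x$, such that
\[
v(x_0)=0,\qquad v(x)=1,\qquad\ell(x)=0,\qquad\ell'(x)=\xi .
\]
Taking $\ell$ and $v$ affine on $[x-1,x]$ gives a locally bounded upper bound for $w$. Any competing path can be continued by affine $\ell$ and $v$ on $[x,x+1]$, with $v(x+1)=0$, and Step~2 then gives a locally bounded lower bound.

The competing paths for $(x,\xi)$ are obtained from those for $(0,0)$ by translating and adding an affine function to $\ell$. Under this operation $\mathcal E$ varies continuously with $(x,\xi)$. So $w$ is an infimum of continuous functions, and in particular it is Borel.

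Paths can be concatenated after rescaling $v$ and adding a constant to $\ell$. Hence, for every path on $[x_0,x_1]$ with $v\ne0$ at both endpoints,
\begin{equation}\label{eq:diss}
\Big[e^{\ell(x)}\,w(x,\ell'(x))\,v(x)^2\Big]_{x_0}^{x_1}\le\mathcal E(\ell,v).
\end{equation}

\emph{Step 4: smoothing.} Apply (\ref{eq:diss}) to the path $\big(\ell(\cdot-y)+\theta\,(\cdot-y),\,v(\cdot-y)\big)$. This shows that (\ref{eq:diss}) remains true when $K$ and $w$ are replaced by
\[
e^{\theta x}K(x+y,\xi+\theta,\zeta)\qquad\text{and}\qquad e^{\theta x}w(x+y,\xi+\theta).
\]
Average over $(y,\theta)$ with respect to a smooth probability density supported near $0$. We obtain smooth functions $\bar K$ and $\bar w$ that satisfy (\ref{eq:diss}). Let $\bar A,\bar B,\bar C$ be the coefficients of (\ref{eq:form}) for $\bar K$. Dividing (\ref{eq:diss}) by $x_1-x_0$ and letting $x_1\downarrow x_0$ gives
\begin{equation}\label{eq:lmi}
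\bar Av'^2+2(\bar B-\bar w)vv'+(\bar C-\bar w_x-\zeta\bar w_\xi-\xi\bar w)v^2\ge0
\end{equation}
for all $x,\xi,\zeta,v,v'$, the case $v=0$ following by continuity.

Choose a smooth $Y(x,\xi)$ with $Y_{\xi\xi}=\bar w$, and put
\[
G=\bar K-(\alpha Y)'/\alpha=\bar K-Y_x-\zeta Y_\xi-\xi Y .
\]
The form (\ref{eq:form}) for $G$ is the left side of (\ref{eq:lmi}). So $G$ is convex in $z$. The functions $\alpha G$ and $\alpha\bar K$ have the same Euler--Lagrange expression. As the support of the averaging density shrinks, $\bar K\to K$ locally uniformly with all derivatives, and the lemma follows.
\end{proof}

\begin{lemma}\label{lem:closed}
Let a homogeneous $C^k$ rule $S$ on $\R$, $k\ge4$, be a limit of Euler--Lagrange expressions of functions $-\alpha G_j(x,z)$ as in Lemma~\ref{lem:storage}. Then $S$ has a concave generator of order two.
\end{lemma}

\begin{proof}
Subtract from $G_j(x,\cdot)$ its tangent plane at $z=0$. This changes the $j$th rule only by a function of $x$, and so leaves its divergence $d_j$ unchanged. Now $G_j\ge0$ and $G_j(x,0)=0$. Writing $z_\beta=(\beta'/\beta,\beta''/\beta)$, we have for smooth $\beta\approx1$
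\begin{equation}\label{eq:conv}
\int\beta\,G_j(x,z_\beta)\,dx=d_j(\beta,1)\longrightarrow d(\beta,1).
\end{equation}

Given $x_0$ and $z$, choose three such functions $\beta_i$ so that $z$ is interior to the triangle with vertices $z_{\beta_i}(x_0)$. For $x$ near $x_0$, convexity gives $G_j(x,z)\le\sum_iG_j(x,z_{\beta_i}(x))$. By (\ref{eq:conv}), the measures $G_j(x,z)\,dx$ are locally bounded, uniformly in $j$. Along a subsequence they converge vaguely to Radon measures $\nu_z$, for all $z\in\mathbb Q^2$.

Choose a finite measure $\nu$ with respect to which Lebesgue measure and all the $\nu_z$ are absolutely continuous, and put $G(x,z)=d\nu_z/d\nu$. For $\nu$-almost every $x$, the function $G(x,\cdot)$ satisfies all convexity inequalities with rational data. It therefore extends to a nonnegative convex function on $\R^2$ that vanishes at $0$. We put $G=0$ for the remaining $x$.

For an integer $R$, the values and the Lipschitz constant of $G_j(x,\cdot)$ on $[-R,R]^2$ are at most the sum of its values at the vertices of $[-R-1,R+1]^2$. This sum is bounded in $L^1_{\mathrm{loc}}(dx)$, uniformly in $j$. The corresponding sum for $G$ is locally $\nu$-integrable. We may thus approximate $z_\beta$ by rational constants on the pieces of a fine continuous partition of unity, with an error that is small uniformly in $j$. Passing to the limit in (\ref{eq:conv}) gives
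\[
d(\beta,1)=\int\beta\,G(x,z_\beta)\,d\nu .
\]

The identity $H=\Gamma$ passes to the limit $S$. By (\ref{eq:sandwich}), the function
\[
\phi=\alpha\Big\{S_1(x)\frac{dx}{d\nu}-G(x,z_\alpha)\Big\}
\]
therefore satisfies (\ref{eq:gen}) when $\alpha=1$, and hence whenever $\alpha\approx\beta\approx1$. Both sides of (\ref{eq:gen}) depend on $\alpha$ and $\beta$ only near $\supp(\beta-\alpha)$, so it holds in general. Finally, $\phi$ is concave and $1$-homogeneous in $(\alpha,\alpha',\alpha'')$, because $G$ is convex in $z$.
\end{proof}

We can now complete the classification.

\begin{theorem}\label{thm:main}
Let $\cX$ be a connected manifold and $k\ge0$ an integer. The following are equivalent.
\begin{enumerate}
\item[\textup{(i)}] Every proper $C^k$ rule on $\cX$ that satisfies \textup{(\ref{eq:genlocal})} has a concave generator.
\item[\textup{(ii)}] Either $k\le3$, or $k\le5$ and $\cX$ is diffeomorphic to an open interval.
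\end{enumerate}
When \textup{(ii)} holds, a homogeneous $C^k$ rule is proper if and only if it has a concave generator of order $\lfloor k/2\rfloor$.
\end{theorem}

\begin{proof}
Assume (ii). A concave generator implies propriety by Lemma~\ref{lem:suff}. Conversely, let $S$ be proper and homogeneous.

If $k\le3$, then $S$ has the form (\ref{eq:two}) with $\lambda=0$. Since $\alpha S_K=\dv(\alpha V_\alpha)-\alpha K$, a concave generator is given by $\nu=\mu$ and $\phi=\alpha\{a(x)-K(x,\nabla\alpha/\alpha)\}$.

Let $\cX$ be an interval and $k=4$ or $5$. Map $\cX$ diffeomorphically onto $\R$, and replace each $\alpha$ by the Lebesgue density of the image of $\alpha\,d\mu$. This acts linearly on jets, and it preserves propriety and concave generators. We may thus assume that $\cX=\R$ with Lebesgue measure. By Lemmas~\ref{lem:smooth} and~\ref{lem:leading}, $S$ is a limit of smooth proper homogeneous rules of order at most four. Lemma~\ref{lem:storage} and a diagonal argument show that $S$ satisfies the hypothesis of Lemma~\ref{lem:closed}, which supplies the generator.

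If (ii) fails, there are three possibilities: $n\ge2$ and $k\ge4$; or $n=1$ and $k\ge6$; or $\cX$ is a circle and $k=4$ or $5$. Theorem~\ref{thm:counter} refutes (i) in the first two cases, and Example~\ref{ex:circle} refutes it in the third.
\end{proof}

\section{Summary and discussion}\label{sec:disc}

We have characterized the continuous proper scoring rules satisfying (\ref{eq:genlocal}) as the gradients of concave local entropies, and shown that a proper local rule can use the normalizing constant only through the log score. For twice or three times differentiable densities the description is explicit in every dimension: there is nothing besides the log score and Bregman score matching. For higher orders we have found exactly when concavity of the entropy can always be traced to concavity of an integrand.

Outside the range given in Theorem~\ref{thm:main}(ii), our criterion for propriety remains the concavity of a functional, together with the necessary conditions of Lemma~\ref{lem:leading}. We do not have a pointwise test there. Theorem~\ref{thm:counter} shows that none can be based on the existence of a concave generator, even if generators of arbitrarily high order, and limits of the rules they generate, are allowed. On noncompact spaces we have also set aside the boundary conditions needed to compare densities with different tails. These depend on the class of densities, and are discussed by Parry, Dawid and Lauritzen (2012) and Ehm and Gneiting (2012).

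It would be useful to know whether the additional proper rules of Section~\ref{sec:ex} offer any statistical advantage over rules of the same order that have concave generators.

\section*{References}
\begingroup
\small
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

Acz\'el, J. and Pfanzagl, J. (1966). Remarks on the measurement of subjective probability and information. \emph{Metrika} \textbf{11} 91--105.

Anderson, I. M. and Duchamp, T. (1980). On the existence of global variational principles. \emph{Amer. J. Math.} \textbf{102} 781--868.

Barp, A., Briol, F.-X., Duncan, A. B., Girolami, M. and Mackey, L. (2019). Minimum Stein discrepancy estimators. \emph{Advances in Neural Information Processing Systems} \textbf{32}.

Dawid, A. P., Lauritzen, S. and Parry, M. (2012). Proper local scoring rules on discrete sample spaces. \emph{Ann. Statist.} \textbf{40} 593--608.

Ehm, W. (2011). Unbiased risk estimation and scoring rules. arXiv:1105.2165.

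Ehm, W. and Gneiting, T. (2012). Local proper scoring rules of order two. \emph{Ann. Statist.} \textbf{40} 609--637.

Griewank, A. and Toint, Ph. L. (1984). On the existence of convex decompositions of partially separable functions. \emph{Math. Programming} \textbf{28} 25--49.

Hendrickson, A. D. and Buehler, R. J. (1971). Proper scores for probability forecasters. \emph{Ann. Math. Statist.} \textbf{42} 1916--1921.

Hyv\"arinen, A. (2005). Estimation of non-normalized statistical models by score matching. \emph{J. Mach. Learn. Res.} \textbf{6} 695--709.

Kadison, R. V. (1951). Order properties of bounded self-adjoint operators. \emph{Proc. Amer. Math. Soc.} \textbf{2} 505--510.

Nagai, M. and Yano, K. (2026). A unified approach for estimation of unnormalized models via Stein operators. arXiv:2610.29510.

Parry, M. (2016). Extensive scoring rules. \emph{Electron. J. Stat.} \textbf{10} 1098--1108.

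Parry, M., Dawid, A. P. and Lauritzen, S. (2012). Proper local scoring rules. \emph{Ann. Statist.} \textbf{40} 561--592.

Shetty, N., Mahajan, S. and Seelamantula, C. S. (2026). Generalised score matching on convex domains. arXiv:2609.11521.

Waghmare, K. and Ziegel, J. (2025). Proper scoring rules for estimation and forecast evaluation. arXiv:2504.01781.

Willems, J. C. (1972). Dissipative dynamical systems. Part I: General theory. \emph{Arch. Rational Mech. Anal.} \textbf{45} 321--351.

\endgroup
\end{document}
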